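\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\m}[1]{\mathbf{#1}}
\newcommand{\prp}[1]{\textsf{#1}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\SA}{\mathsf{SA}}
\newcommand{\SM}{\mathsf{SM}}
\newcommand{\Z}{\m{Z}}
\newcommand{\E}{\m{E}}
\newcommand{\A}{\m{A}}
\newcommand{\B}{\m{B}}
\newcommand{\RM}{\m{RM}}
\newcommand{\RMt}{\m{RM}^{\mathrm{t}}}
\newcommand{\vr}{\mathbb{V}}
\newcommand{\quas}{\mathbb{Q}}
\newcommand{\Sh}{\mathcal{P}}
\newcommand{\var}{\mathsf{var}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\up}{{\uparrow}}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dep}{depth}

\title{Deductive Interpolation in Extensions of $\m{R}$-mingle}
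\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all finitary extensions of $\m{R}$-mingle with the deductive interpolation property. Apart from the four extensions of the three-valued logic $\RM_3$, they correspond bijectively to the nonempty downsets of an explicit poset of shifted Young diagrams. There are thus infinitely many of them, although only five have the Robinson or Maehara property. We also prove that every finitary extension of $\m{R}$-mingle is finitely based, and that deductive interpolation is decidable from a basis. For $\m{R}$-mingle with truth constants, we characterize the extensions with deductive interpolation, and show that exactly nineteen extensions have the Robinson property and exactly sixteen have the Maehara interpolation property.
\end{abstract}

\maketitle

\section{Introduction}

Whether a relevant logic admits interpolation depends delicately on its axioms, on its language, and on the kind of interpolation one asks for. Craig interpolation fails for $\m{R}$ \cite{Urq93}, and also for its extension $\RM$ by the mingle axiom \cite[pp.~416--417]{AB75}. For the expansion $\RMt$ of $\RM$ by truth constants, on the other hand, Marchioni and Metcalfe \cite{MM12} found exactly nine axiomatic extensions with interpolation.

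Fussner and Krawczyk \cite{FK25} recently took up the constant-free case and allowed extensions by arbitrary finitary rules. They considered the \emph{Maehara interpolation property}:
\begin{equation}\tag{\prp{MIP}}
\parbox{\dimexpr\linewidth-6em}{If $\Sigma,\Gamma\vdash\alpha$ and $X=\var(\Gamma)\cap\var(\Sigma\cup\{\alpha\})$ is nonempty, then $\Gamma\vdash\Delta$ and $\Sigma,\Delta\vdash\alpha$ for some set $\Delta$ of formulas over $X$.}
\end{equation}
Their main theorem is that exactly five extensions of $\RM$ have the \prp{MIP}, and that the same five have the Robinson property (\prp{RP}). Each of these properties implies the more familiar \emph{deductive interpolation property}:
\begin{equation}\tag{\prp{DIP}}
\parbox{\dimexpr\linewidth-6em}{If $\alpha\vdash\beta$ and $X=\var(\alpha)\cap\var(\beta)$ is nonempty, then $\alpha\vdash\delta$ and $\delta\vdash\beta$ for some formula $\delta$ over $X$.}
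\end{equation}
The closing paragraph of \cite{FK25} leaves open which extensions of $\RM$ have the \prp{DIP}, and whether the \prp{DIP} and the \prp{RP} can differ when there is no local deduction theorem. We answer both questions. Throughout, an \emph{extension} is a finitary, substitution-invariant extension in the same language.

Our approach is algebraic. Extensions of $\RM$ correspond to quasivarieties of Sugihara algebras, and the \prp{DIP} corresponds to flat amalgamation. In Section~\ref{sec:prelim} we represent finite Sugihara algebras by trees and show that a quasivariety is determined by certain words read along the branches of its trees. A first consequence is that every such quasivariety is finitely based (Theorem~\ref{thm:fb}). In Section~\ref{sec:flat} we use closure properties, in the manner of \cite{FK25}, to show that flat amalgamation allows the letters of these words to be repeated. All that then matters about a word is a shifted Young diagram. This yields the classification of quasivarieties with flat amalgamation in Theorem~\ref{thm:main}.

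Section~\ref{sec:logic} draws the logical conclusions. Theorem~\ref{thm:dip} lists the extensions of $\RM$ with the \prp{DIP} and gives a finite basis for each. There are countably infinitely many, so all but five of them separate the \prp{DIP} from the \prp{RP}. Theorem~\ref{thm:dec} shows that the \prp{DIP} is decidable. Finally, in Section~\ref{sec:monoids}, we extend the classification of \cite{MM12} from axiomatic to arbitrary extensions of $\RMt$, for all three properties (Theorems~\ref{thm:smap} and~\ref{thm:smflat}). In contrast to the situation for $\RM$, the \prp{RP} does not imply the \prp{MIP} there.

\section{Algebraic preliminaries and the trees of Sugihara algebras}\label{sec:prelim}

\subsection{Algebra and amalgamation}

We write $\vr$ and $\quas$ for the generated variety and quasivariety. All quasivarieties below are locally finite and of finite type, so they are determined by their finite members.

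A quasivariety $\Q$ has the \emph{transferable injections property} (\prp{TIP}) if, for every embedding $\varphi\colon\A\to\B$ and homomorphism $\psi\colon\A\to\m{C}$ in $\Q$, there are $\m{D}\in\Q$, a homomorphism $\varphi'\colon\B\to\m{D}$, and an embedding $\psi'\colon\m{C}\to\m{D}$ with $\varphi'\varphi=\psi'\psi$. The \emph{amalgamation property} (\prp{AP}) is the same condition with all four maps required to be embeddings. By compactness and local finiteness, both may be tested on finite algebras. The \prp{TIP} is equivalent to the conjunction of the \prp{AP} and the relative congruence extension property (\prp{RCEP}) \cite[Proposition~4.1]{FM24}.

For finite $\A\in\Q$, let $\A[z]$ be the coproduct in $\Q$ of $\A$ and the free algebra on one generator $z$. It is finite and has $\A$ as a retract. We say that $\Q$ has the \emph{flat amalgamation property} (\prp{FAP}) if every embedding $\A\to\B$ of finite members of $\Q$ induces an embedding $\A[z]\to\B[z]$; cf.\ \cite{Bac75,CP99}. The \prp{AP} implies the \prp{FAP}, since the embedding of $\A[z]$ into an amalgam of $\A[z]$ and $\B$ over $\A$ factors through $\B[z]$.

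\subsection{Sugihara algebras, Sugihara monoids, and trees}

Let $\Z$ be the chain of integers with $\neg x=-x$, with $x\cdot y$ the argument of greater absolute value (and $x\wedge y$ if $|x|=|y|$), and with $x\to y=\neg(x\cdot\neg y)$. Its subalgebras $\E$, $\Z_{2d+1}$, and $\Z_{2d}$ have universes $\mathbb{Z}\setminus\{0\}$, $\{-d,\dots,d\}$, and $\{-d,\dots,d\}\setminus\{0\}$. The variety of \emph{Sugihara algebras} is $\SA=\vr(\Z)$. \emph{Sugihara monoids} are Sugihara algebras with an added constant $\mathrm{e}$ that is a unit for multiplication. They form a variety $\SM$. The unit is $0$ in $\Z$ and $\Z_{2d+1}$, and $1$ in $\E$ and $\Z_{2d}$.

We use the following standard facts; see \cite{BD86}. The variety $\SA$ is locally finite and congruence distributive. The map $\partial(x)=x-\sgn x$ is an endomorphism of $\Z$, and the congruences of $\Z_n$ are the kernels of the powers of $\partial$. Every nontrivial finite directly indecomposable Sugihara algebra is isomorphic to $\Z_2$ or to an algebra $\bot\B\top$, obtained from a finite $\B$ by adjoining a new pair of extreme elements \cite[Corollary~2.5]{BD86}. We also need the following.

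\begin{theorem}[{\cite{FK25}}]\label{thm:FK}
The subquasivarieties of $\SA$ with the \prp{AP} are $\vr(\Z_1)$, $\vr(\Z_2)$, $\vr(\Z_3)$, $\quas(\E)$, and $\SA$. All five have the \prp{TIP}.
\end{theorem}

A \emph{tree} is a finite rooted tree, ordered with the root at the bottom, in which some leaves other than the root are \emph{marked}. The root has depth $0$, and the height of a tree is the greatest depth of a node. A \emph{morphism} $f\colon S\to T$ sends the root to the root, marked nodes to marked nodes, and each child of a node $s$ to $f(s)$ or to a child of $f(s)$. Thus $f$ maps $\dn s$ onto $\dn f(s)$. It is \emph{strict} if it also sends unmarked nodes to unmarked nodes.

Let $A(T)$ be the set of maps $x\colon T\to\{-1,0,1\}$ that vanish at the root, vanish at no marked node, and satisfy $x(t)=x(s)$ whenever $s\le t$ and $x(s)\neq0$. Put $\pi_t(x)=\sum_{s\le t}x(s)$, so that $x(t)=\sgn\pi_t(x)$. The maps $\pi_t$ identify $A(T)$ with the set of those $y\in\mathbb{Z}^T$ that vanish at the root, vanish at no marked node, and satisfy $y_s=\partial(y_t)$ whenever $s$ is the parent of $t$. This is a subuniverse of $\Z^T$, so we obtain a Sugihara algebra $\A(T)$. If $t$ has depth $d$, the image of $\pi_t$ is $\Z_{2d}$ when $t$ is marked and $\Z_{2d+1}$ otherwise. The characteristic function of the set of marked nodes is the unit of $\A(T)$. Observe that
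\begin{equation}\label{eq:sep}
\text{for each non-root $u$, some two elements of $A(T)$ differ exactly on $\up u$.}
\end{equation}
Indeed, take the value $0$ strictly below $u$, the value $\pm1$ on $\up u$, and the value $1$ elsewhere.

The next lemma is a finite form of known dualities; see \cite{FG19,CabPri}. We prove the version that we need.

\begin{lemma}\label{lem:dual}
Every finite Sugihara algebra is isomorphic to some $\A(T)$. The homomorphisms $\A(T)\to\A(S)$ are exactly the maps $x\mapsto x\circ f$, for a unique morphism $f\colon S\to T$. Such a map is injective if and only if $f$ is surjective, and preserves the unit if and only if $f$ is strict.
\end{lemma}

\begin{proof}
The one-node tree gives $\Z_1$, and a root with one marked child gives $\Z_2$. Gluing trees at their roots gives the direct product, and adding a new root below $T$ gives $\bot\A(T)\top$. This proves the first claim.

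If $f$ is a morphism, then $\pi_s(x\circ f)=\varepsilon(\pi_{f(s)}(x))$ for a strictly increasing odd map $\varepsilon$ that depends only on $s$. Such maps are embeddings, so $x\mapsto x\circ f$ is a homomorphism.

Conversely, let $\varphi\colon\A(T)\to\A(S)$ be a homomorphism and let $s\in S$. The image of $\pi_s\varphi$ is a finite chain, so it is trivial or subdirectly irreducible. By congruence distributivity, $\ker\pi_s\varphi$ contains some $\ker\pi_t$. By the description of the congruences of $\Z_n$, it therefore equals $\ker\pi_{f(s)}$ for some node $f(s)\le t$, and this node is unique by \eqref{eq:sep}. Hence $\pi_s\varphi=\varepsilon\pi_{f(s)}$ for an embedding $\varepsilon$. Embeddings preserve signs, so $\varphi(x)=x\circ f$. It follows that $f$ preserves the root and the marks. If $s'$ is the parent of $s$, then $\pi_{s'}\varphi=\partial\varepsilon\pi_{f(s)}$. Either $\partial\varepsilon$ is injective or it has the same kernel as $\partial$, so $f(s')$ is $f(s)$ or its parent. Thus $f$ is a morphism. The remaining claims follow from \eqref{eq:sep} and the description of the unit.
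\end{proof}

From now on we identify $T$ with $\A(T)$, and write, for instance, $T\in\Q$. Thus $\Z_{2d}$ and $\Z_{2d+1}$ are chains of height $d$, with marked and unmarked top respectively. \emph{When Sugihara monoids are under discussion, all morphisms are understood to be strict.}

A finite algebra lies in $\quas(\mathsf{K})$ exactly when its homomorphisms into members of $\mathsf{K}$ separate points. So, by \eqref{eq:sep}, if $\mathsf{K}$ is a class of trees, then $T\in\quas(\mathsf{K})$ if and only if each non-root node of $T$ is \emph{covered} by $\mathsf{K}$, that is, lies in the image of a morphism from a member of $\mathsf{K}$.

\subsection{Words}

The \emph{label} $h(t)$ of a node $t$ is the least distance from $t$ to a marked node in $\up t$, or $\infty$ if there is none. Morphisms do not increase labels. If $\dn t=\{t_0<\dots<t_d\}$, the \emph{word of $t$} is $h(t_0)\cdots h(t_d)$.

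In general, a \emph{word} is a sequence $w=w_0\cdots w_d$ over $\{0,1,\dots,\infty\}$ such that $w_0>0$, and such that $0<w_i\le w_{i+1}+1$ for $i<d$. It is \emph{positive} if $w_d>0$. The \emph{comb} $C_w$ consists of a \emph{spine} $c_0<\dots<c_d$, with $c_d$ marked if and only if $w_d=0$, together with a \emph{tooth} at each $c_i$ with $0<w_i<\infty$. The tooth is a chain of $w_i$ new nodes above $c_i$ whose top is marked. The word of $c_d$ is $w$. We write $K_d$ for the comb of $1^d0$, where exponents denote repetition.

Put $v\preceq w$ if there is a monotone surjection $\sigma$ from the positions of $w$ to those of $v$ such that $v_{\sigma(i)}\le w_i$ for all $i$. For Sugihara monoids we also require that $v_{\sigma(i)}=0$ only if $w_i=0$. Let $D(\Q)$ be the set of words $v$ such that $v\preceq w$ for the word $w$ of some node of a tree in $\Q$.

\begin{lemma}\label{lem:words}
Let $\Q$ be a subquasivariety of $\SA$ or $\SM$.
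\begin{enumerate}
\item Let $s\in S$ and $t\in T$ have words $w$ and $v$. A map $\sigma\colon\dn s\to\dn t$ with $\sigma(s)=t$ extends to a morphism $S\to T$ if and only if it witnesses $v\preceq w$.
\item $T\in\Q$ if and only if the words of all nodes of $T$ lie in $D(\Q)$.
\item If $w$ is the word of a node of a tree in $\Q$, then $C_w\in\Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Necessity is clear. For sufficiency, we define the extension on the nodes $q\notin\dn s$ whose greatest lower bound with $s$ is a given node $u$. Let $l=h(\sigma(u))$. If $l\in\{0,\infty\}$, send all these nodes to $\sigma(u)$. Otherwise fix a path $\sigma(u)=a_0<\dots<a_l$ ending in a marked node. If $q$ is at distance $j$ from $u$, send it to $a_l$ if it is marked and to $a_{\min(j,l-1)}$ if not. A marked $q$ has $j\ge h(u)\ge l$, so its parent goes to $a_{l-1}$. Hence we obtain a morphism, which is strict in the case of monoids.

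Now (2) follows from (1) and the covering criterion. For (3), note that labels drop by exactly one at each step of a shortest path to a marked node. So every word occurring in $C_w$ occurs in the given tree.
\end{proof}

The relation $\preceq$ is a gap condition of the kind studied by Gordeev \cite{Gor89}, and the next lemma is a variant of his theorem. The device of splitting at a least letter appears in \cite{Uft25}.

\begin{lemma}\label{lem:wqo}
The relation $\preceq$ is a well-quasi-order on words.
\end{lemma}

\begin{proof}
Consider the first version of $\preceq$ on all finite sequences over a well-ordered alphabet. Write $v\sqsubseteq w$ if $v$ is empty or $v\preceq w'$ for some segment $w'$ of consecutive letters of $w$. Suppose that $\sqsubseteq$ has a bad sequence, and choose one, $w^1,w^2,\dots$, that is minimal with respect to length. Write $w^i=u^ia_iv^i$, where $a_i$ is a least letter of $w^i$. By the usual minimality argument, the set of all $u^i$ and $v^i$ is well-quasi-ordered by $\sqsubseteq$. So there are $i<j$ with $u^i\sqsubseteq u^j$, $a_i\le a_j$, and $v^i\sqsubseteq v^j$. Sending everything between the two witnessing segments to $a_i$ gives $w^i\sqsubseteq w^j$, a contradiction.

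Now adjoin a new greatest letter $*$. For words $v$ and $w$, the relation ${*}v{*}\sqsubseteq{*}w{*}$ implies $v\preceq w$. This proves the lemma for Sugihara algebras. For monoids, treat positive words and words ending in $0$ separately, noting that $v0\preceq w0$ if and only if $v\preceq w$.
\end{proof}

\begin{theorem}\label{thm:fb}
Every subquasivariety of $\SA$ or $\SM$ is finitely based. In particular, there are only countably many.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:words}(2), the map $\Q\mapsto D(\Q)$ is an order embedding into the downsets of a well-quasi-order. So there is no infinite descending chain of subquasivarieties. But if $\Q$ had no finite basis, adding its quasiequations one at a time to a finite basis of $\SA$ or $\SM$ would produce such a chain.
\end{proof}

We conclude the preliminaries by expressing the \prp{FAP} in terms of trees. For $T\in\Q$, let $T^*$ be the tree of $\A(T)[z]$, so that $z\in A(T^*)$, and let $\tau\colon T^*\to T$ be dual to the inclusion. The definition of $\A(T)[z]$ gives:
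\begin{itemize}
\item[(U1)] If $U\in\Q$, $g\colon U\to T$, and $x\in A(U)$, then there is $\hat g\colon U\to T^*$ with $\tau\hat g=g$ and $z\hat g=x$.
\item[(U2)] For any tree $U$, a morphism $\ell\colon U\to T^*$ is determined by $\tau\ell$ and $z\ell$.
\end{itemize}
Each $f\colon S\to T$ in $\Q$ induces $f^*\colon S^*\to T^*$ with $\tau f^*=f\tau$ and $zf^*=z$. The \prp{FAP} says that $f^*$ is surjective whenever $f$ is.

Let $t'\le t$ in $T$. A morphism $g\colon U\to T$ \emph{pauses at} $(t',t)$ if there is $u\in U$ such that $g(u)=t$ and two distinct nodes of $\dn u$ are sent to $t'$. The pair $(t',t)$ is \emph{stretchable} if some morphism from a tree in $\Q$ pauses at it. Let $w^{(i)}$ denote $w$ with its $i$th letter doubled. If $t$ has word $w$ and $t'$ is unmarked of depth $i$, then by Lemma~\ref{lem:words} the pair $(t',t)$ is stretchable exactly when $w^{(i)}\in D(\Q)$.

\begin{lemma}\label{lem:lift}
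If a subquasivariety $\Q$ of $\SA$ or $\SM$ has the \prp{FAP}, then:
\begin{equation}\tag{L}\label{eq:L}
\parbox{\dimexpr\linewidth-6em}{For every surjection $f\colon S\to T$ of trees in $\Q$ and every stretchable pair in $T$, there are $U\in\Q$ and $\ell\colon U\to S$ such that $f\ell$ pauses at that pair.}
\end{equation}
For $\Q\subseteq\SM$, the converse also holds.
\end{lemma}

\begin{proof}
Let $V\in\Q$ and let $g\colon V\to T$ pause at $(t',t)$. Choose $u'<u''\le u$ with $g(u')=g(u'')=t'$ and $g(u)=t$. Let $x$ be $0$ on $\dn u'$ and $1$ elsewhere. The morphism $\hat g$ of (U1) separates $u'$ from $u''$, so $\tau\colon T^*\to T$ pauses at $(t',t)$. As $f^*$ is surjective, so does $\tau f^*=f\tau$. Take $U=S^*$ and $\ell=\tau$.

Now let $\Q\subseteq\SM$ satisfy \eqref{eq:L}, let $f\colon S\to T$ be surjective, and let $u\in T^*$. Suppose that $\tau$ identifies a node $u''\le u$ with its parent $u'$. Then $u''$ is unmarked, and the elements $y$ with $y(u')=y(u'')$, that is, with $|\pi_{u''}(y)|\neq1$, form a proper subalgebra containing $\A(T)$. This subalgebra omits $z$, so $z(u')=0\neq z(u'')$. Hence $\tau$ collapses at most one edge of $\dn u$.

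It follows that there are $U\in\Q$, $\ell\colon U\to S$, $v\in U$, and a surjective morphism $\sigma\colon\dn v\to\dn u$ such that $\tau\sigma=f\ell$ on $\dn v$. Indeed, if no edge is collapsed, take $U=S$, $\ell$ the identity, and $v$ any preimage of $\tau(u)$. If one edge is collapsed, apply \eqref{eq:L} to the pair at which $\tau$ pauses. Extend $z\sigma$ to some $x\in A(U)$, and let $\hat\ell\colon U\to S^*$ correspond to $\ell$ and $x$. By (U2), $f^*\hat\ell$ agrees with $\sigma$ on $\dn v$. So $u=f^*\hat\ell(v)$, and $f^*$ is surjective.
\end{proof}

\section{Flat amalgamation in Sugihara algebras}\label{sec:flat}

In this section all algebras are Sugihara algebras. We first construct a family of quasivarieties with the \prp{FAP}, and then prove two closure lemmas showing that there are no others.

Let $\Sh$ be the set of all finite sequences $\lambda=(\lambda_1,\dots,\lambda_r)$ over $\{1,2,\dots,\infty\}$ such that
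\[
\lambda_1\ge\lambda_2\ge\dots\ge\lambda_r\ge r\ge1,
\]
together with the infinite sequence $\lambda^\infty=(\infty,\infty,\dots)$. Put $\lambda\le\mu$ if $\mu$ is at least as long as $\lambda$ and $\lambda_j\le\mu_j$ whenever $\lambda_j$ is defined. This is inclusion of the shifted Young diagrams $\{(j,i): j\le i\le\lambda_j\}$. The least element is $(1)$ and the greatest is $\lambda^\infty$.

The \emph{shape} $\sh(w)\in\Sh$ of a positive word $w$ has length $w_0$, and its $j$th entry is the greatest letter in the longest prefix of $w$ whose letters are all at least $j$. For example, $\sh(2\,3\,2\,1\,5\,4)=(5,3)$. The shape of an unmarked node is the shape of its word. Every $\lambda\in\Sh$ is a shape. For $\lambda^\infty$, take $\infty\infty$. Otherwise start at $r$, jump to $\lambda_r$, descend by unit steps to $r-1$, jump to $\lambda_{r-1}$, and so on, stopping at $\lambda_1$ or at the first $\infty$.

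The following lemma is close in spirit to the theory of typical sequences of Bodlaender and Kloks \cite{BK96}.

\begin{lemma}\label{lem:shape}
For positive words $v$ and $w$, we have $\sh(v)\le\sh(w)$ if and only if $v\preceq w'$ for some $w'$ obtained from a prefix of $w$ by repeating letters.
\end{lemma}

\begin{proof}
Repeating letters does not change the shape, and passing to a prefix does not increase it. Suppose that $\sigma$ witnesses $v\preceq w'$. Then $v_0\le w'_0$, and the preimage under $\sigma$ of a prefix of $v$ is a prefix of $w'$ whose least and greatest letters are at least as large. So $\sh(v)\le\sh(w')$.

Conversely, let $\sh(v)\le\sh(w)=\mu$. The case $w_0=\infty$ is trivial, so let $w_0$ be finite. For $j\le w_0$, let $q(j)$ be the first position at which $w$ has the letter $\mu_j$. Then $q(j+1)\le q(j)$, and all letters of $w$ up to position $q(j)$ are at least $j$. For each position $p$ of $v$, let $j_p=\min(v_0,\dots,v_p)$. Then $j_p\le w_0$ and $v_p\le\mu_{j_p}$. Define segments of $w$ by
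\[
B_0=w_0\cdots w_{q(j_0)},\qquad B_p=w_{q(j_{p-1})}\cdots w_{q(j_p)}\quad(p\ge1).
\]
If $p\ge1$ and $j_p=j_{p-1}$, then $B_p$ is the single letter $\mu_{j_p}$. Otherwise $v_p=j_p$. In both cases every letter of $B_p$ is at least $v_p$. So $w'=B_0B_1\cdots$ is as required.
\end{proof}

For a nonempty downset $\Lambda$ of $\Sh$, let $\Q_\Lambda$ be the quasivariety generated by the trees whose unmarked nodes all have their shapes in $\Lambda$.

\begin{lemma}\label{lem:QL}
A nontrivial tree lies in $\Q_\Lambda$ if and only if its unmarked nodes all have their shapes in $\Lambda$. Further, $\Q_\Lambda\subseteq\Q_{\Lambda'}$ if and only if $\Lambda\subseteq\Lambda'$.
\end{lemma}

\begin{proof}
Each unmarked node of a nontrivial tree in $\Q_\Lambda$ is the image of an unmarked node of a generator. Its shape lies in $\Lambda$ by Lemmas~\ref{lem:words}(1) and~\ref{lem:shape}. This gives the first claim. For the second, let $w$ be a positive word other than $\infty$. Then $C_w$ is nontrivial, and the greatest shape occurring in it is $\sh(w)$, because moving along a tooth does not change the shape. So $C_w\in\Q_\Lambda$ if and only if $\sh(w)\in\Lambda$.
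\end{proof}

In particular, $\Q_\Sh=\SA$, and every $\Q_\Lambda$ contains all the combs $K_d$.

\begin{lemma}\label{lem:free}
Let $T$ be a tree and form $T^*$ in $\SA$. Then $h(u)=\max(h(\tau(u)),1)$ for every unmarked $u\in T^*$. Consequently, if $T\in\Q_\Lambda$ is nontrivial, then $T^*\in\Q_\Lambda$.
\end{lemma}

\begin{proof}
Let $l=\max(h(\tau(u)),1)$. Clearly $h(u)\ge l$, so we may assume that $l$ is finite. Let $U$ be the chain obtained by placing $l$ new nodes above $\dn u$ and marking the last. Extend $\tau|_{\dn u}$ to a morphism $g\colon U\to T$ by following a shortest path from $\tau(u)$ to a marked node, and extend $z|_{\dn u}$ to some $x\in A(U)$. By (U2), the resulting morphism $\hat g\colon U\to T^*$ is the identity on $\dn u$. Hence $h(u)\le l$.

Thus the word of $u$ arises by repeating letters in the word of $\tau(u)$ if $\tau(u)$ is unmarked. If $\tau(u)$ is marked, it arises in the same way from the word of the parent of $\tau(u)$, which ends in $1$. So every shape occurring in $T^*$ occurs in $T$.
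\end{proof}

\begin{lemma}\label{lem:positive}
The subquasivarieties of $\vr(\Z_3)$ are $\vr(\Z_1)$, $\vr(\Z_2)$, $\quas(\Z_2\times\Z_3)$, and $\vr(\Z_3)$. These four, and all the quasivarieties $\Q_\Lambda$, have the \prp{FAP}.
\end{lemma}

\begin{proof}
The trees in $\vr(\Z_3)$ are those of height at most $1$. Their non-root nodes have the words $10\preceq1\infty\preceq\infty\infty$, which occur in $\Z_2$, $\Z_2\times\Z_3$, and $\Z_3$, respectively. So the first claim follows from Lemma~\ref{lem:words}(2). The three varieties listed, and $\SA$, have the \prp{FAP} by Theorem~\ref{thm:FK}.

Let $\Q$ be $\quas(\Z_2\times\Z_3)$ or some $\Q_\Lambda\neq\SA$, and let $\mathsf{V}$ be $\vr(\Z_3)$ or $\SA$, respectively. If $\A\in\Q$ is finite and nontrivial, then $\A[z]$, formed in $\mathsf{V}$, belongs to $\Q$. For $\Q_\Lambda$ this is Lemma~\ref{lem:free}. For $\quas(\Z_2\times\Z_3)$ it holds because the nontrivial finite members of $\Q$ are precisely the finite members of $\vr(\Z_3)$ with a homomorphism to $\Z_2$. So $\A[z]$ is the same whether formed in $\Q$ or in $\mathsf{V}$, and the \prp{FAP} of $\mathsf{V}$ takes care of all embeddings with nontrivial domain. Finally, every nontrivial tree in $\Q$ has a marked node, so its algebra has no trivial subalgebra.
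\end{proof}

We turn to the closure lemmas.

\begin{lemma}\label{lem:tall}
If $\Q$ has the \prp{FAP} and $\Q\not\subseteq\vr(\Z_3)$, then $K_d\in\Q$ for all $d\ge1$.
\end{lemma}

\begin{proof}
If $\Q$ contains a tree of height at least $d$, then $K_d\in\Q$, since for $1\le i\le d$ the word $1^i0$ lies below every word of length greater than $d$. In particular, $K_2\in\Q$.

Suppose that $K_d\in\Q$, where $d\ge2$. The tree $K_1$ is a root with two marked children $a$ and $b$. Let $f\colon K_d\to K_1$ send $c_d$ to $a$, the other marked nodes to $b$, and the unmarked nodes to the root. The morphism $K_d\to K_1$ that sends every non-root node to $a$ pauses at $(a,a)$. By \eqref{eq:L}, there are $U\in\Q$ and $\ell\colon U\to K_d$ such that $f\ell$ pauses at $(a,a)$. Then $\ell$ sends two comparable nodes to $c_d$, so $U$ has height greater than $d$. Hence $K_{d+1}\in\Q$.
\end{proof}

\begin{lemma}\label{lem:repeat}
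Suppose that $\Q$ has the \prp{FAP} and $\Q\not\subseteq\vr(\Z_3)$. If $w=w_0\cdots w_d$ is the word of an unmarked node of a nontrivial tree in $\Q$, then $w^{(i)}\in D(\Q)$ for all $i\le d$.
\end{lemma}

\begin{proof}
If $w=\infty$, then $\infty\infty$ occurs in the same tree. Assume otherwise. Let $S$ be the comb $C_w$ with a new unmarked leaf attached to each $c_j$ such that $j<d$ and $w_j=\infty$. The words of the new leaves are prefixes of $w$, so $S\in\Q$ by Lemma~\ref{lem:words}.

Let $T$ be the comb of $1^{d+1}$ if $w_d$ is finite, and let $T=K_d$ if $w_d=\infty$. Define $f\colon S\to T$ by mapping the spine bijectively to the spine, and everything attached to $c_j$ to the one-node tooth at $c_j$. This is a surjective morphism, and each spine node has exactly one preimage. By Lemmas~\ref{lem:tall} and~\ref{lem:words}(1), the pair $(c_i,c_d)$ is stretchable in $T$. So \eqref{eq:L} gives $U\in\Q$ and $\ell\colon U\to S$ such that $f\ell$ pauses at $(c_i,c_d)$. Then $\ell$ itself pauses at $(c_i,c_d)$, and hence $w^{(i)}\in D(\Q)$.
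\end{proof}

We can now prove our main algebraic result.

\begin{theorem}\label{thm:main}
The quasivarieties of Sugihara algebras with the flat amalgamation property are exactly
\[
\vr(\Z_1),\quad\vr(\Z_2),\quad\quas(\Z_2\times\Z_3),\quad\vr(\Z_3),\quad\text{and}\quad\Q_\Lambda,
\]
where $\Lambda$ ranges over the nonempty downsets of $\Sh$. They are pairwise distinct, and there are countably infinitely many of them.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:QL} and~\ref{lem:positive}, these quasivarieties are distinct and have the \prp{FAP}. There are infinitely many because $\Sh$ is infinite, and countably many by Theorem~\ref{thm:fb}.

Let $\Q\not\subseteq\vr(\Z_3)$ have the \prp{FAP}. Let $W$ be the set of positive words that lie below the word of a node of some nontrivial tree in $\Q$. Then $W$ is closed downward under $\preceq$ and closed under prefixes. It is also closed under repeating letters. Indeed, if $\sigma$ witnesses $v\preceq w$, then $v^{(\sigma(i))}\preceq w^{(i)}$, and Lemma~\ref{lem:repeat} applies. By Lemma~\ref{lem:shape}, $W=\sh^{-1}(\Lambda)$ for a nonempty downset $\Lambda$, and clearly $\Q\subseteq\Q_\Lambda$.

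Conversely, let $T\in\Q_\Lambda$ be nontrivial. The words of its unmarked nodes lie in $W\subseteq D(\Q)$. The word of a marked node has the form $v10$ with $v1\in W$, and $v10\preceq v11\in W$. So $T\in\Q$ by Lemma~\ref{lem:words}(2).
\end{proof}

The quasivariety $\quas(\E)$ is $\Q_\Lambda$ for $\Lambda$ the set of shapes with only finite entries. The least $\Q_\Lambda$, given by $\Lambda=\{(1)\}$, is generated by the free Sugihara algebras. Indeed, the one-generated free algebra is $K_1$, so all free algebras lie in $\Q_{\{(1)\}}$ by Lemma~\ref{lem:free}. The reverse inclusion holds because $K_d$ is a subalgebra of the $d$-generated free algebra: by (U1), the maps that are $0$ on $\dn c_{i-1}$, $-1$ on the tooth at $c_{i-1}$, and $1$ elsewhere, for $1\le i\le d$, give a morphism from $K_d$ to the tree of that algebra, and in the other direction a node of depth $d$ in the latter tree, together with Lemma~\ref{lem:words}(2), covers every tree whose unmarked nodes have label $1$ and whose height is at most $d$.\footnote{Only the last observation is needed: the trees of the free algebras have unbounded height, so they cover every tree in $\Q_{\{(1)\}}$.}

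The five quasivarieties of Theorem~\ref{thm:FK} can be located in our list as follows.

\begin{corollary}\label{cor:five}
A quasivariety of Sugihara algebras has the \prp{AP} if and only if it has both the \prp{FAP} and the \prp{RCEP}.
\end{corollary}

\begin{proof}
By \cite[Theorem~2.1]{CD99}, the quasivarieties with the \prp{RCEP} are $\SA$, $\quas(\E)$, $\vr(\Z_n)$, and $\quas(\Z_{2n})$ for $n\ge1$. Since each $\Q_\Lambda$ contains trees of unbounded height, those that appear in Theorem~\ref{thm:main} are exactly the five in Theorem~\ref{thm:FK}.
\end{proof}

\section{From flat amalgamation to interpolation}\label{sec:logic}

The logics $\RM$ and $\RMt$ are algebraized by $\SA$ and $\SM$. An element $x$ is designated when $x=x\to x$, and $x\leftrightarrow y$ is designated exactly when $x=y$. An extension has the \prp{MIP} if and only if its quasivariety has the \prp{TIP} \cite[Theorem~2.2]{Cze85}. It has the \prp{RP} if and only if its quasivariety has the \prp{AP} \cite[Corollary~5.28]{CP99}. The corresponding statement for the \prp{DIP} is also standard \cite{Bac75,CP99}, but we check the finite form that we use.

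\begin{lemma}\label{lem:bridge}
An extension of $\RM$ or $\RMt$ has the \prp{DIP} if and only if its quasivariety $\Q$ has the \prp{FAP}.
\end{lemma}

\begin{proof}
Assume the \prp{FAP}, and let $\alpha\vdash\beta$ with common variables $X$. Let $\B$ be presented in $\Q$ by the generators $\var(\alpha)$ and the relation that $\alpha$ is designated. Let $\A$ be the subalgebra generated by $X$. By local finiteness, and since we have conjunction, $\A$ is presented over $X$ by a single formula $\delta$, and $\alpha\vdash\delta$. Let $z_1,\dots,z_j$ be the remaining variables of $\beta$. By the \prp{FAP}, $\A[z_1]\cdots[z_j]$ embeds in $\B[z_1]\cdots[z_j]$. The value of $\beta$ is designated in the latter algebra, hence in the former. So $\delta\vdash\beta$.

Conversely, assume the \prp{DIP}, and let $\A\le\B$ be finite members of $\Q$. Take a variable $p_b$ for each $b\in B$, and let $\alpha$ be the conjunction of the equivalences that record the operation tables of $\B$. Suppose that terms $s$ and $t$ in $z$ and the variables $p_a$, $a\in A$, have the same value in $\B[z]$. Then $\alpha\vdash(s\leftrightarrow t)\wedge(p_a\to p_a)$ for any $a\in A$. An interpolant involves only variables indexed by $A$. It is designated in $\B$ under $p_b\mapsto b$, hence in $\A$, and hence in $\A[z]$. So $s=t$ in $\A[z]$.
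\end{proof}

To obtain bases we use characteristic rules. Let $v=v_0\cdots v_d$ be a word with $d\ge1$. Let $\rho_v$ be the rule whose premises record the operation tables of $\A(C_v)$ and whose conclusion is $p_x\leftrightarrow p_{x'}$, where $x$ and $x'$ differ exactly on $\up c_d$. A tree $T$ refutes $\rho_v$ if and only if some morphism $T\to C_v$ has $c_d$ in its image. By Lemma~\ref{lem:words}(1), this happens if and only if $v$ lies below the word of a node of $T$.

Let $\lambda\neq(1)$ be a shape of finite length $r$, and let $N$ be the maximum of $r$ and the finite entries of $\lambda$. Let $M_\lambda$ be the finite set of words $v$ over $\{1,\dots,N,\infty\}$ such that $\sh(v)\ge\lambda$ and the length of $v$ is between $2$ and $(r+1)(N+1)$. Put $M_{\lambda^\infty}=\{\infty\infty\}$.

\begin{lemma}\label{lem:rules}
Let $\lambda\neq(1)$. A nontrivial tree has an unmarked node of shape at least $\lambda$ if and only if it refutes $\rho_v$ for some $v\in M_\lambda$.
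\end{lemma}

\begin{proof}
The implication from right to left follows from Lemma~\ref{lem:shape}, and the case $\lambda=\lambda^\infty$ is clear. So let $\lambda$ have length $r$, and let $t$ have word $w$ with $\sh(w)\ge\lambda$. If $t$ is the root, then its label is at least $2$ and we may replace it by a child. Thus we may assume that $w$ has length at least $2$.

Among the positive words of the same length as $w$ that lie letterwise below $w$ and have shape at least $\lambda$, choose a letterwise minimal one, $v$. For each $j\le r$, choose a position $p_j$ such that $v_{p_j}\ge\lambda_j$ and $v_0,\dots,v_{p_j}\ge j$. Put $v_{-1}=r$. If some $v_p$ exceeded the maximum of $v_{p-1}$ and the numbers $\lambda_j$ with $p_j=p$, we could lower it to that maximum. The result would still be a word of shape at least $\lambda$, contradicting minimality. Hence all finite letters of $v$ are at most $N$, and $v$ consists of at most $r+1$ nonincreasing runs. Deleting immediate repetitions, while keeping at least two letters, gives a member of $M_\lambda$ below $w$.
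\end{proof}

Let $\RM_3$ be the logic of $\vr(\Z_3)$. For a nonempty downset $\Lambda$ of $\Sh$, let $\RM_\Lambda$ be the extension of $\RM$ by the rules $\rho_v$, where $v\in M_\lambda$ and $\lambda$ is minimal in $\Sh\setminus\Lambda$. By Lemmas~\ref{lem:wqo} and~\ref{lem:shape}, $\Sh$ is well-quasi-ordered, so these rules are finite in number.

\begin{theorem}\label{thm:dip}
The extensions of $\RM$ with the deductive interpolation property are exactly the following, and they are pairwise distinct.
\begin{enumerate}
\item The trivial logic.
\item Classical propositional logic.
\item The extension of $\RM_3$ by the rule $p,\neg p\vdash q$.
\item $\RM_3$.
\item The logics $\RM_\Lambda$, for $\Lambda$ a nonempty downset of $\Sh$.
\end{enumerate}
In particular, infinitely many extensions of $\RM$ have the \prp{DIP} but lack both the \prp{RP} and the \prp{MIP}.
\end{theorem}

\begin{proof}
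By Lemmas~\ref{lem:QL} and~\ref{lem:rules}, $\RM_\Lambda$ is the logic of $\Q_\Lambda$. A nontrivial tree validates $p,\neg p\vdash q$ if and only if it has a marked node, so (3) is the logic of $\quas(\Z_2\times\Z_3)$. Now apply Lemma~\ref{lem:bridge} and Theorems~\ref{thm:main} and~\ref{thm:FK}.
\end{proof}

The logics in (5) range from $\RM$ itself to its structural completion $\RM_{\{(1)\}}$. The logic in (3) separates the \prp{DIP} from the \prp{RP} and is given by a single six-element matrix.

By Theorem~\ref{thm:fb}, every extension of $\RM$ can be presented by finitely many rules, so the next result applies to all of them.

\begin{theorem}\label{thm:dec}
It is decidable whether the extension of $\RM$ by a given finite set of rules has the \prp{DIP}.
\end{theorem}

\begin{proof}
Let $\Q$ be the corresponding quasivariety. The $j$-generated free Sugihara algebra is a computable subalgebra of a finite power of $\Z_{2j+1}$. So we can compute $\A[z]$ for finite $\A\in\Q$, and we can decide whether two finite sets of rules define the same extension.

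Run two searches in parallel. The first looks for finite $\A\le\B$ in $\Q$ such that $\A[z]\to\B[z]$ is not injective. The second compares the given rules with fixed finite bases for (1)--(4) of Theorem~\ref{thm:dip}, and with the sets $\{\rho_v: v\in M_\lambda,\ \lambda\in F\}$ for finite antichains $F\subseteq\Sh\setminus\{(1)\}$. By Lemma~\ref{lem:bridge} and Theorem~\ref{thm:dip}, exactly one of the searches succeeds.
\end{proof}

\section{Amalgamation in Sugihara monoids}\label{sec:monoids}

We now add the truth constants, so that all morphisms are strict. A Sugihara monoid is \emph{odd} if $\neg\mathrm{e}=\mathrm{e}$, which for a tree means that there are no marked nodes. To each $\Q\subseteq\SM$ we attach three invariants in $\{0,1,\dots,\omega\}$, taking suprema over the trees in $\Q$:
\begin{itemize}
\item $m$, the supremum of the depths of marked nodes ($0$ if there are none);
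\item $n$, the supremum of the depths of nodes with label $\infty$;
\item $k$, the supremum of the heights of odd trees.
\end{itemize}
Thus $k\le n$, with equality if $m=0$.

Let $\R(m,n)$ be the quasivariety generated by the algebras $\Z_{2d}$ with $1\le d\le m$ and $\Z_{2d+1}$ with $0\le d\le n$. By the covering criterion, its trees are those whose marked leaves have depth at most $m$ and whose unmarked leaves have depth at most $n$. An odd tree of height $d$ maps onto $\Z_{2d+1}$, so the odd members of any $\Q$ form $\R(0,k)$, which is a variety. Let $\Q(m,n,k)$ consist of the non-odd members of $\R(m,n)$ together with the members of $\R(0,k)$. It is a quasivariety, defined within $\R(m,n)$ by the quasiequations $\neg\mathrm{e}\approx\mathrm{e}\Rightarrow\varepsilon$, where $\varepsilon$ ranges over the equations of $\R(0,k)$.

Call $(m,n,k)$ \emph{admissible} if
\[
m\in\{0,1,2,\omega\},\qquad n,k\in\{0,1,\omega\},\qquad k\le n,\qquad(m,n)\neq(\omega,1),
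\]
and $k=n$ when $m=0$. There are $3+6+6+4=19$ admissible triples, and they are the invariants of the corresponding quasivarieties $\Q(m,n,k)$.

\begin{lemma}\label{lem:smpos}
If $(m,n,k)$ is admissible, then $\Q(m,n,k)$ has the \prp{AP}. It has the \prp{TIP} if and only if $(n,k)\neq(\omega,1)$.
\end{lemma}

\begin{proof}
We first show that $\R(m,n)$ has the \prp{TIP}. Let $f\colon S\to T$ be a surjection and $g\colon U\to T$ a morphism in $\R(m,n)$. For each leaf $u$ of $U$, choose a minimal $s$ with $f(s)=g(u)$. Form a chain $P_u$ that has, for each $t\le g(u)$, as many nodes as the larger of the fibres of $t$ in $\dn s$ and in $\dn u$. Mark its top if $u$ is marked. Then $P_u$ maps onto $\dn s$ and $\dn u$, compatibly with $f$ and $g$. It suffices to check that $P_u\in\R(m,n)$, for we may then glue these chains at their roots.

If $u$ is marked and $m\le2$, then $P_u$ has height $\max(\dep s,\dep u)\le m$. If $u$ is unmarked and $n\le1$, then either $g(u)$ is the root and $P_u=\dn u$, or else $n=1$ and $m\le2$. In the latter case all unmarked nodes have depth at most $1$, so $P_u$ has height $1$. In the remaining cases there is nothing to check.

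Embeddings preserve and reflect oddness. So a span in $\Q(m,n,k)$ either is non-odd, and is amalgamated in $\R(m,n)$, or is odd, and is amalgamated in $\R(0,k)$. This gives the \prp{AP}. For the \prp{TIP}, the algebra $\m{D}$ supplied by $\R(m,n)$ lies in $\Q(m,n,k)$ if $\m{C}$ is not odd or if $k=n$. If $\m{C}$ is odd and $k=0$, we may take $\m{D}$ trivial.

Finally, let $(n,k)=(\omega,1)$. Consider the inclusion of $\Z_2\times\Z_3$ in $\Z_2\times\Z_5$ and the projection of $\Z_2\times\Z_3$ onto $\Z_3$. Any $\m{D}\in\Q(m,n,k)$ extending $\Z_3$ is odd, so it lies in $\vr(\Z_3)$. Hence every homomorphism $\Z_2\times\Z_5\to\m{D}$ identifies $(1,0)$ with $(1,1)$, whereas the projection does not.
\end{proof}

For trees, the \prp{AP} says that any two surjections $f\colon S\to T$ and $g\colon U\to T$ in $\Q$ have an \emph{amalgam}: a tree $P\in\Q$ with surjections $p\colon P\to S$ and $q\colon P\to U$ such that $fp=gq$. Note that a tree whose root has finite label at least $d$ maps onto $\Z_{2d}$. The first step of the next proof adapts the coordinate-swapping spans of \cite{FK25}.

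\begin{lemma}\label{lem:even}
If $\Q\subseteq\SM$ has the \prp{AP}, then $m\in\{0,1,2,\omega\}$ and $\Z_{2d}\in\Q$ for all finite $d$ with $1\le d\le m$.
\end{lemma}

\begin{proof}
The case $d=1$ is clear. Suppose that $j\in\{1,2\}$, $j<m$, and $\Z_{2j}\in\Q$. Let $T$ be a chain of $j$ unmarked nodes whose top has two marked children $a$ and $b$. Let $S$ be obtained from $T$ by subdividing the edge below $a$.

We claim that $S\in\Q$. The node $b$ is covered by $\Z_{2j}$. The word of $a$ is $110$ if $j=1$ and $2110$ if $j=2$. The former lies in $D(\Q)$ because $m\ge2$. For the latter, amalgamate over $\Z_2$ the chain $\Z_4$ and a tree with a marked node of depth at least $3$. The amalgam has such a node too, and its root has label at least $2$. This proves the claim.

Let $f\colon S\to T$ send the new node to its parent, and let $g$ be $f$ followed by the transposition of $a$ and $b$. In an amalgam of $f$ and $g$, every marked node is sent to $a$ by $p$ or by $q$, so it has depth at least $j+1$. Hence $\Z_{2j+2}\in\Q$.

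Now let $j\ge3$ and $\Z_{2j}\in\Q$. Map $\Z_{2j}$ onto $\Z_4$ in two ways, first with $j-1$ nodes over the root, and then with $j-1$ nodes over the middle node. Every marked node of an amalgam has depth at least $2j-2\ge j+1$. So again $\Z_{2j+2}\in\Q$.
\end{proof}

\begin{lemma}\label{lem:mixed}
If $\Q\subseteq\SM$ has the \prp{AP}, then $\Z_{2e}\times\Z_{2d+1}\in\Q$ for all finite $e$ and $d$ with $1\le e\le m$ and $1\le d\le n$.
\end{lemma}

\begin{proof}
Take a tree in $\Q$ with a node of label $\infty$ and depth at least $d$. Multiply it by $\Z_2$ and amalgamate the result with $\Z_{2e}$ over $\Z_2$. We obtain a non-odd $T\in\Q$ whose root has label at least $e$, and which has a node $t$ of label $\infty$ and depth at least $d$.

Let $T'$ be $T$ with each marked leaf duplicated, and let $i_0,i_1\colon T\to T'$ be the inclusions that use the first and the second copies, respectively. Let $M$ be obtained by gluing, at their roots, disjoint copies of the chains $\dn a$ for $a$ marked in $T'$. Then $M\in\Q$ by Lemma~\ref{lem:even}. Let $S\in\Q$ be $T$ and $M$ glued at their roots. Its root has label at least $e$. Extend $i_0$ and $i_1$ to surjections $f_0,f_1\colon S\to T'$ by the natural map on $M$. Let $P$ be an amalgam, with $f_0p=f_1q$, and choose $x\in P$ with $p(x)=t$. No node of $M$ is mapped to $t$, so $q(x)=t$ as well.

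Let $y\le x$. If $p(y)$ is the root, then $h(y)\ge e$. Otherwise neither $p(y)$ nor $q(y)$ is the root, so both $p$ and $q$ map $\up y$ into $T$. A marked node in $\up y$ would then be sent both to a first copy and to a second copy, so $h(y)=\infty$. At least $d$ nodes of $\dn x$ are of this second kind. Thus $e\infty^d\in D(\Q)$. This is the word of the unmarked leaf of $\Z_{2e}\times\Z_{2d+1}$, and the marked leaf is covered by $\Z_{2e}$.
\end{proof}

\begin{theorem}\label{thm:smap}
The quasivarieties of Sugihara monoids with the \prp{AP} are exactly the $\Q(m,n,k)$ with $(m,n,k)$ admissible. Consequently, exactly nineteen extensions of $\RMt$ have the Robinson property, and exactly sixteen have the Maehara interpolation property.
\end{theorem}

\begin{proof}
Let $\Q$ have the \prp{AP}, with invariants $m,n,k$. Clearly $\Q\subseteq\Q(m,n,k)$, and the two have the same odd members. Consider a non-odd tree in $\R(m,n)$ whose root has label $e$. Its marked leaves are covered by $\Q$ by Lemma~\ref{lem:even}. An unmarked leaf of depth $d$ has its word below $e\infty^d$, so it is covered by Lemma~\ref{lem:mixed}. Hence $\Q=\Q(m,n,k)$.

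Suppose that $2\le k<\omega$. Map $\Z_{2k+1}$ onto $\Z_3$ in two ways, first with $k$ nodes over the top, and then with $k$ nodes over the root. An amalgam is odd and has height at least $2k-1>k$, a contradiction. If $m\ge1$, the same argument with both chains multiplied by $\Z_2$ excludes $2\le n<\omega$.

Suppose that $m=\omega$ and $n\ge1$. Map $\Z_4\times\Z_3$ onto $\Z_4$ by sending the unmarked leaf to the middle node, and map $\Z_6$ onto $\Z_4$ with two nodes over the root. In an amalgam, a preimage of the unmarked leaf has label $\infty$ and depth at least $2$. So $n\neq1$.

Thus $(m,n,k)$ is admissible. Lemma~\ref{lem:smpos} completes the proof, since three admissible triples have $(n,k)=(\omega,1)$.
\end{proof}

In particular, $\Q(1,\omega,1)$ has the \prp{AP} but not the \prp{RCEP}. So the implication from the \prp{AP} to the \prp{RCEP}, established in \cite{FK25} for Sugihara algebras, fails for Sugihara monoids. It remains to treat the \prp{DIP}.

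\begin{theorem}\label{thm:smflat}
An extension of $\RMt$ has the \prp{DIP} if and only if its quasivariety $\Q$ satisfies $k\in\{0,1,\omega\}$ and $m,n\in\{0,1,2,\omega\}$, and the following holds. In each non-odd tree in $\Q$, a pair $(t',t)$ with $t'$ unmarked and $t$ not the root is stretchable whenever
\begin{enumerate}
\item[(a)] $t$ is marked and $m=\omega$; or
\item[(b)] $t$ is unmarked, $h(t')<\infty$, and $\dep t<n$; or
\item[(c)] $h(t')=\infty$ and $\Z_2\times\Z_5\in\Q$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:bridge} and~\ref{lem:lift}, we must show that these conditions are equivalent to \eqref{eq:L}. If $m\ge1$, then $\Z_2\times\Z_5\in\Q$ if and only if $1\infty\infty\in D(\Q)$, that is, if and only if some tree in $\Q$ has two comparable non-root nodes with label $\infty$. We call this the \emph{long} case.

\emph{Necessity.} Assume \eqref{eq:L}. If $2\le k<\omega$, map $\Z_{2k+1}$ onto $\Z_3$ with a single node over the top. Lifting a pause at the top gives an odd tree of height greater than $k$, a contradiction. So $k\in\{0,1,\omega\}$, and we may assume that $m\ge1$.

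Let $(t',t)$ be a pair as in the statement, let $w=w_0\cdots w_d$ be the word of $t$, and let $i=\dep t'$. For (c), map $C_w$ onto $\Z_2\times\Z_3$ by sending $c_d$ to the unmarked leaf and all other unmarked nodes to the root. Since $1\infty\infty\in D(\Q)$, condition \eqref{eq:L} gives $w^{(i)}=w^{(d)}\in D(\Q)$. This proves (c). By iteration, in the long case we have $n=\omega$ and $1\infty^j\in D(\Q)$ for all $j$.

Let $\bar w$ be $w$ with every finite positive letter replaced by $1$. Map $C_w$ onto $C_{\bar w}$ by sending the spine bijectively to the spine and the unmarked nodes of the tooth at $c_j$ to $c_j$. Then $C_{\bar w}\in\Q$, and \eqref{eq:L} yields:
\begin{equation}\label{eq:lower}
\text{if $\bar w^{(i)}\in D(\Q)$, and $i<d$ or $w_d=1$, then $w^{(i)}\in D(\Q)$.}
\end{equation}

Next suppose that $x\in\{0,\infty\}$, $j\ge3$, and $C_{1^jx}\in\Q$. Map this comb onto $C_{11x}$ by sending $c_0,\dots,c_{j-2}$ to the root and teeth to teeth. The last two spine nodes have unique preimages, and $111x\preceq1^jx$. So \eqref{eq:L} gives $1^{j+1}x\in D(\Q)$. Taking $x=0$ excludes $3\le m<\omega$. Taking $x=\infty$ excludes $3\le n<\omega$, because outside the long case a node of label $\infty$ and depth $n\ge3$ has $\bar w=1^n\infty$.

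Now (a) follows from \eqref{eq:lower}, since $1^{d+1}0\in D(\Q)$ when $m=\omega$. Consider (b). Here $\bar w^{(i)}\in D(\Q)$. Indeed, in the long case this word lies below $1\infty^{d+1}$. Otherwise it contains $\infty$ at most once, and it lies below the word of any node of label $\infty$ and depth greater than $d$. So \eqref{eq:lower} applies unless $t'=t$ and $2\le h(t)<\infty$. But then $m\ge3$, and we apply (a) to $t'$ and a marked node above it.

\emph{Sufficiency.} Let $f\colon S\to T$ be a surjection in $\Q$ and let $(t',t)$ be stretchable in $T$. By strictness, $t'$ is unmarked. If $T$ is odd, then so is every tree that maps to it, and the required lifting follows from the \prp{TIP} for $\R(0,k)$. Assume that $T$ is not odd. It suffices to show that $f$ itself pauses at $(t',t)$, or that some stretchable pair $(s',s)$ is mapped to $(t',t)$.

First let $h(t)<\infty$. Choose a nearest marked $t^+\ge t$, and nodes $s'\le s\le s^+$ mapped to $t'$, $t$, $t^+$. If $m=\omega$, then $(s',s^+)$ is stretchable by (a), and hence so is $(s',s)$. Let $m\le2$. If $f$ is not injective on $\dn s^+$, then $s^+$ has depth $2$, $t^+$ has depth $1$, and $f$ pauses at $(t',t)$. So suppose that $f$ is injective on $\dn s^+$. If $t$ is the root, then $s$ and $t$ have the same word. The same is true if $t$ is marked, since stretchability then forces $\dep t=1$. In both cases $(s',s)$ is stretchable. Otherwise $s$ and $t$ are unmarked of depth $1$. A tree witnessing stretchability then has an unmarked node of depth at least $2$, whose label must be $\infty$. So $n\ge2$, and (b) applies to $(s',s)$.

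Now let $h(t)=\infty$. Stretchability gives $n>\dep t\ge1$. Choose $s'\le s$ mapped to $t'$ and $t$, and note that $h(s)=\infty$. In the long case, (c) implies $n=\omega$, so (b) or (c) applies to $(s',s)$. Outside the long case, stretchability forces $h(t')<\infty$, so $s'<s$, and all nodes strictly below $s$ have finite labels. If $\dep s<n$, then (b) applies. Otherwise $n=\dep s=2$, $\dep t=1$, and $t'$ is the root. The parent of $s$ has a finite label, so it is mapped to the root, and $f$ pauses at $(t',t)$.
\end{proof}

For example, for each $r\ge1$, the nontrivial trees in $\quas(\Z_{2r}\times\E)$ are those in which all labels are finite and the root has label at most $r$. This quasivariety has $m=\omega$ and $n=k=0$, and it satisfies (a). Together with Theorem~\ref{thm:fb}, this shows that countably infinitely many extensions of $\RMt$ have the \prp{DIP}. Thus, among extensions of $\RMt$, both implications in
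\[
\prp{MIP}\Longrightarrow\prp{RP}\Longrightarrow\prp{DIP}
\]
are strict, whereas among extensions of $\RM$ only the second is.

We close with a remark on finitarity. The \prp{DIP} involves only single premises, so an infinitary extension has it exactly when its finitary part does. Theorems~\ref{thm:dip} and~\ref{thm:smflat} therefore settle that case as well. The \prp{RP} and the \prp{MIP} involve arbitrary sets of formulas, and we make no claim about them for infinitary extensions.

\end{document}
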